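# Identifying Unmeasured Mechanisms from Heterogeneous Treatment Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Researchers often compare treatment effects across subgroups to learn about mechanisms that they have not measured. Existing theory finds that such comparisons require each covariate to be excluded from competing mechanisms, cannot size a mechanism or rule it out, and break down on coarsened outcomes. This paper shows when the full outcome distributions of the subgroups overcome all three limits. We study mechanisms that have finitely many unobserved states and are independent given an unmeasured confounder. Every covariate may moderate every mechanism, and the outcome's response to the states is unknown. With enough subgroups, the number of mechanisms and all of their indirect effects are generically identified, up to labels, if and only if the outcome has more categories than an explicit number $D$. For $J$ binary mechanisms and no confounder, $J+2$ categories are necessary and sufficient. The result covers ordered-response models with an unknown link, and the effects can be estimated at the parametric rate.

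---

A study that finds a treatment effect invites a second question: by what route did the effect arise? Mediators are often unmeasured, so authors answer by comparing conditional average treatment effects (CATEs) across subgroups. Fu and Slough (2024) report that almost half of the quantitative articles in a year of three leading political science journals use heterogeneous treatment effects (HTEs) in this way.

Fu and Slough also supply a theory of this practice, with three discouraging conclusions. First, an HTE can be attributed to a mechanism only if the covariate is excluded from all other mechanisms. Second, even then, the HTE identifies only a difference between indirect effects. It gives no mechanism's size, and its absence rules no mechanism out. Third, a nonlinear transformation of the outcome, such as a Likert scale, generally destroys the exclusion assumptions.

These conclusions concern a comparison of averages. An experiment yields more than that: it yields an outcome distribution for every subgroup in each arm. We ask when these distributions identify the indirect effects themselves, with no mediator measured and no covariate excluded from any mechanism.

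We give an exact answer for mechanisms with finitely many states. Suppose there are $J\ge2$ mechanisms with $d_1,\dots,d_J$ states, and an unmeasured confounder with $r$ values. Let
$$D=r\Big(1+\sum_{j=1}^J(d_j-1)\Big).$$
If the outcome has more than $D$ categories, a finite number of subgroups generically identifies every indirect effect, up to the names of the mechanisms. If it has $D$ or fewer, no finite number of subgroups does.

The reason is geometric. Changing one mechanism moves the outcome distribution along a straight line. Changing two at once moves it along a curve, provided that they interact on the observed scale. The subgroup distributions therefore lie on a curved surface whose straight lines reveal the separate mechanisms. A nonlinear outcome scale supplies exactly this curvature.

This paper makes three principal contributions. First, it provides what is, to our knowledge, the first point identification of indirect effects from treatment, subgroup and a single categorical outcome alone. Standard mediation analysis measures the mediator (Imai, Keele and Yamamoto 2010). So do the HTE-based estimator of Fu (2024) and the tests of Kwon and Roth (2024). Methods for hidden mediators substitute other measurements: two proxies with a completeness condition (Ghassami et al. 2021), or high-dimensional indicators (Jiang et al. 2023; Yadav et al. 2026). We use no such measurement.

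Second, it contributes to the study of latent variables. The idea that variation across groups can separate independent latent factors comes from nonlinear independent component analysis, which assumes an injective map from factors to observations (Hyvärinen, Sasaki and Turner 2019; Khemakhem et al. 2020). Our outcome can have exponentially fewer categories than there are latent configurations. When groups shift only the weights of a mixture, the components are just partially identified (Henry, Kitamura and Salanié 2014). That is true here too, yet the causal effects are point identified. We share the generic, algebraic approach of Allman, Matias and Rhodes (2009), but do not need their three conditionally independent measurements.

Finally, the threshold is a rule for design. It tells a researcher how finely to record an outcome in order to separate a given set of mechanisms.

These gains have a price. The mechanisms must have a bounded number of states, must be independent given the confounder, and must each vary across subgroups. Covariates and treatment must reach the outcome only through these latent variables. Our assumptions are therefore different from those of Fu and Slough, and are not logically weaker. They are testable whenever the threshold is met and there are enough subgroups.

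## 1. Motivating Example: Corruption Information and Incumbent Ratings

We adapt Fu and Slough's example. An experiment tells some voters that their incumbent is corrupt. The information may work through *distaste*, with $S_1=1$ if the voter regards the incumbent as corrupt. It may also work through *realignment*, with $S_2=1$ if she feels close to the incumbent's party. Her utility is
$$-\lambda S_1+\gamma S_2+\varepsilon,\qquad \lambda,\gamma>0,\quad\lambda\neq\gamma,$$
where $\varepsilon$ is independent standard normal noise. Three cutpoints turn utility into a four-point rating.

Call a pair $(z,x)$ of treatment arm and subgroup a *cell*. Within a cell the two states are independent, with probabilities $a(z,x)$ and $b(z,x)$. These functions are unrestricted, so every covariate may moderate both mechanisms. The distribution of ratings in the cell is
$$p=L\,[(1-a,\,a)\otimes(1-b,\,b)],$$
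where the columns of the $4\times4$ matrix $L$ are the rating distributions of the four state profiles.

The exclusion assumptions fail in this example, and the outcome is transformed. The researcher does not know the utility function, the cutpoints or the noise distribution. She can nevertheless proceed as follows.

**Remark 1.** *For almost all values of $(a,b)$ in nine cells, there is, up to scale, exactly one nonzero symmetric matrix $G$ with $p^\top Gp=0$ in those cells. Let $p_0$ and $p_1$ be the control and treated distributions of any subgroup.*

*(a) Treatment changes both $a$ and $b$ in that subgroup if and only if $p_0^\top Gp_1\ne0$.*

*(b) In that case, the equations*
$$p^\top Gp=p^\top Gp_0=p^\top Gp_1=0,\qquad \textstyle\sum_yp_y=1$$
*have exactly two solutions. They are the rating distributions that would arise if treatment acted through distaste alone and through realignment alone.*

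(Proofs are collected in the Appendix.)

The matrix $G$ describes a linear image of the doubly ruled surface of independence of a $2\times2$ table (Fienberg and Gilbert 1970). One follows a line from $p_0$ and a line of the other family from $p_1$. They meet at a counterfactual distribution.

Now suppose instead that the mechanisms are additive on the observed scale, so that the surface is flat.

**Remark 2.** *Suppose $p=q_0+aq_1+bq_2$, with $q_1\neq0$ and all response probabilities positive. Suppose treatment changes $b$ and leaves $a$ unchanged. Then another model gives the same distribution in every cell, and in it the first mechanism affects the outcome distribution.*

The example suggests two lessons. Additivity on the observed scale is a setting in which something like an exclusion assumption is indispensable. Curvature can take the place of that assumption. The calculation in Remark 1 depends on $L$ being invertible, which for $J$ binary mechanisms would need $2^J$ categories. The general result needs only $J+2$.

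## 2. Framework

### 2.1 Mechanisms and Indirect Effects

We observe a treatment $Z\in\{0,1\}$, a pre-treatment subgroup $X\in\{1,\dots,n\}$, and an outcome $Y\in\{1,\dots,Q\}$, with $Q\ge2$. Several survey items can be combined into one $Y$, and a continuous outcome can be binned.

Each unit has the following potential variables:

- an unobserved *type* $U(z)\in\{1,\dots,r\}$;
- for each mechanism $j=1,\dots,J$, an unobserved *state* $S_j(z,u)\in\{1,\dots,d_j\}$, with $d_j\ge2$;
- an outcome $Y(u,s)$ for each type $u$ and state profile $s=(s_1,\dots,s_J)$.

The type confounds the mechanisms with one another and with the outcome. It may respond to treatment. Setting $r=1$ removes it.

For $\mathbf z=(z_0,\dots,z_J)\in\{0,1\}^{J+1}$, define
$$Y[\mathbf z]=Y\big(U(z_0),\,S_1(z_1,U(z_0)),\dots,S_J(z_J,U(z_0))\big).$$
This is the outcome when each channel receives its own treatment value, an edge intervention in the sense of Shpitser and Tchetgen Tchetgen (2016). The observed outcome is $Y[Z,\dots,Z]$.

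Let $\mathbf z^j$ have zeros in positions $0,\dots,j-1$ and ones elsewhere. The average indirect effect of channel $j$ is
$$AIE_j(x)=E\big[\,Y[\mathbf z^j]-Y[\mathbf z^{j+1}]\mid X=x\,\big],\qquad j=0,\dots,J.$$
These effects sum to the CATE. If treatment does not affect the type, then $AIE_0=0$ and the others are the natural indirect effects studied by Fu and Slough. Any direct effect must be counted as one of the channels. We will identify the whole distribution of every $Y[\mathbf z]$, so neither the order of the decomposition nor the scoring of categories matters.

### 2.2 Assumptions

**Assumption 1 (Design).** Given $X$, the treatment is independent of all potential variables. Each of the $2n$ cells has positive probability.

**Assumption 2 (Separate mechanisms).** Given $X$, the $J+2$ families $\{U(z)\}$, $\{S_1(z,u)\},\dots,\{S_J(z,u)\}$ and $\{Y(u,s)\}$ are mutually independent.

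**Assumption 3 (Common response).** $\Pr(Y(u,s)=y\mid X=x)$ does not depend on $x$.

Assumption 2 is a cross-world independence condition of the usual kind, except that it holds only after fixing a variable that we never see. Assumption 3 says that subgroups differ through their types and states. Through the type, a covariate can still shift baseline outcomes and moderate the effect of a state on the outcome.

Write $w_u(z,x)=\Pr(U(z)=u\mid X=x)$, and let $\pi_{ju}(z,x)$ be the distribution of $S_j(z,u)$ given $X=x$. *No restriction links these quantities across cells.* Let $L$ be the matrix with one column for each pair $(u,s)$, containing the distribution of $Y(u,s)$. Assumptions 2 and 3 give
$$\Pr(Y[\mathbf z]=\cdot\mid X=x)=L\,c_{\mathbf z}(x),\qquad c_{\mathbf z}(x)=\bigoplus_{u=1}^r w_u(z_0,x)\bigotimes_{j=1}^J\pi_{ju}(z_j,x).\tag{1}$$
By Assumption 1, the data reveal (1) when $\mathbf z$ is constant. For $\mathbf z=(z,\dots,z)$ we write $c(z,x)$.

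### 2.3 Models and Their Rivals

The *shape* of a model is $(r;d_1,\dots,d_J)$. It determines two counts:
$$N=r\prod_jd_j,\qquad D=r\Big(1+\sum_j(d_j-1)\Big).$$
Here $N$ is the number of latent profiles. The parameters $\theta=(w,\pi)$ of one cell range over a product of simplices $\Theta$ of dimension $D-1$. We write $c(\theta)\in\mathbb R^N$ for the corresponding latent distribution.

A *model* consists of a shape, a column-stochastic $Q\times N$ matrix $L$, and a point of $\Theta$ for each cell. Every model arises from potential variables that satisfy Assumptions 1–3. "Almost every" refers to Lebesgue measure on these parameters.

**Definition 1 (Rival).** A *rival* of a model is any model that gives the same outcome distribution in every cell and has $N'\le N$ and $D'\le D$. It may have any shape with $J'\ge1$ and any parameter values.

Some bound on complexity is unavoidable. Without one, we could set $S_1=(Z,X)$, fit any data, and assign the entire effect to the first mechanism.

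Data also cannot supply names. A *relabeling* permutes the types, and within each type permutes mechanisms that have equal numbers of states.

**Definition 2 (Agreement up to labels).** Two models *agree up to labels* if, after reordering mechanisms, they have the same shape, and after a relabeling they agree on both of the following:

1. $\Pr(U(z_0)=u,\ Y[\mathbf z]=y\mid X=x)$, for all $u,y,\mathbf z,x$;
2. whether $\pi_{ju}(1,x)=\pi_{ju}(0,x)$, for all $j,u,x$.

Such models agree on the number of mechanisms, on which state distributions treatment moves, and on every indirect effect. Relabeling never changes the data, so agreement up to labels is the strongest conclusion available about these quantities.

## 3. Results

Our main result is the following threshold.

**Proposition 1.** *Fix a shape with $J\ge2$, and suppose Assumptions 1–3 hold.*

*(a) If $Q>D$ and $2n>DN$, then almost every model agrees up to labels with all of its rivals.*

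*(b) If $Q\le D$, then for every $n$, almost every model has the following property. For each $j\geq1$ and each $x$, the values of $AIE_j(x)$ among rivals of the same shape contain an open interval around the true value.*

We discuss the two cases in turn and then consider estimation.

### 3.1 Case 1: The outcome has more than $D$ categories

Theories often imply special response matrices, and an inactive mechanism is a special parameter value. We therefore want more than a statement about almost every model.

Let $C\subset\mathbb C^N$ consist of the vectors $c_1\oplus\dots\oplus c_r$ in which each block $c_u$ is a tensor product $a_1\otimes\dots\otimes a_J$. This cone has dimension $D$ and contains every vector $c_{\mathbf z}(x)$.

**Definition 3.** A linear map $A$ is *resolving* on an irreducible algebraic cone $W$ if:

1. $Av\neq0$ for every nonzero $v\in W$;
2. outside some proper algebraic subcone, each $v\in W$ is the only point of $W$ with image $Av$.

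We call $L$ resolving if it is resolving on $C$.

**Proposition 2.** *Fix a shape with $J\geq2$ and a resolving $L$. Put $K=DN+1$. There are nonzero polynomials $g_1$ on $\Theta^K$ and $g_2$ on $\Theta$ with the following property. If $g_1\neq0$ at the parameters of some $K$ cells, and $g_2\ne0$ at the parameters of every cell, then the model agrees up to labels with all of its rivals.*

The condition on $g_1$ says that some $K$ cells, which we call *anchors*, are sufficiently diverse. Nothing is assumed about the rival, which may be degenerate in any way.

**Proposition 3.** *$L$ is resolving in each of the following cases.*

*(a) Its columns are linearly independent.*

*(b) $Q>D$, and $L$ lies outside a set of measure zero.*

*(c) $Q>D$, and $Y(u,s)$ is obtained by cutting $\mu(u,s)+\varepsilon$ at $Q-1$ cutpoints. Here the $N$ numbers $\mu(u,s)$ are distinct, $\varepsilon$ has a real-analytic distribution function, and the cutpoints lie outside a set of measure zero.*

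Part (c) includes ordered probit and ordered logit models in which the mechanisms enter utility additively. The Likert transformation is one of Fu and Slough's leading examples of a transformation that defeats comparisons of CATEs. Here it yields identification. The researcher need not know $\mu$, the cutpoints or the noise distribution, and rivals need not have this form.

**Corollary 1.** *Let $L$ be resolving and $n>DN$. Impose any collection of restrictions of the forms $w(1,x)=w(0,x)$ and $\pi_{ju}(1,x)=\pi_{ju}(0,x)$. For almost all cell parameters satisfying these restrictions, the model agrees up to labels with all of its rivals.*

Heterogeneity can therefore rule a mechanism out. If treatment leaves a mechanism's state distribution unchanged, every rival says so. If the state is binary and treatment can move it in only one direction, it follows that the mechanism is inactive for almost every unit.

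### 3.2 Case 2: The outcome has at most $D$ categories

When $Q\le D$, a cell has at least as many free parameters as observed probabilities. The surface then fills an open part of the outcome simplex, and additional subgroups do not reveal its lines. Proposition 1(b) follows because a small change in $L$ can be offset separately in every cell.

Since $D\ge3$, a single binary or three-point outcome is never enough. For vote choice alone, Fu and Slough's caution is thus warranted even under our assumptions. When $r>1$, part (b) concerns the full model, in which treatment may affect the type.

### 3.3 Estimation

Let $O(\omega)$ collect the observable cell distributions of a model $\omega$. Let $\tau(\omega)$ collect the probabilities in item 1 of Definition 2. Write $\Delta(\omega,\omega')$ for the Euclidean distance between $\tau(\omega)$ and $\tau(\omega')$, minimized over relabelings.

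**Proposition 4.** *Suppose $J\ge2$, $Q>D$ and $2n>DN$. For almost every model $\omega$ there is $\kappa<\infty$ such that every model $\omega'$ of the same shape satisfies*
$$\Delta(\omega,\omega')\le\kappa\,\|O(\omega')-O(\omega)\|.$$

Let $\hat p$ be the observed cell frequencies, and let $\hat\omega$ minimize $\|O(\cdot)-\hat p\|$ over models of the true shape. The triangle inequality gives
$$\Delta(\omega,\hat\omega)\le2\kappa\|\hat p-O(\omega)\|.$$
With $T$ independent observations per cell, all indirect effects are therefore estimated, up to labels, with error $O_p(T^{-1/2})$.

### 3.4 Summary of results

Table 1 lists the requirements for several shapes. The number of categories is exact. The number of cells is sufficient but need not be minimal, as Remark 1 suggests.

| Mechanisms | Confounder | Latent profiles $N$ | Categories needed | Cells that suffice |
|---|---|---|---|---|
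| Two binary | None | 4 | 4 | 13 |
| Three binary | None | 8 | 5 | 33 |
| Two with three states | None | 9 | 6 | 46 |
| Two binary | Binary | 8 | 7 | 49 |
| Five binary | None | 32 | 7 | 193 |

*Table 1: Requirements for generic identification of all indirect effects, up to labels.*

## 4. Guidance for Research Design

**Record the outcome finely.** Dichotomizing a rating scale discards the information that separates mechanisms. If the outcome of interest is binary, it can be analyzed jointly with other responses that satisfy Assumptions 2 and 3. Three binary items give eight categories. The indirect effects on the joint outcome then determine those on each item.

**Seek diverse subgroups.** The researcher need not know which covariate moderates which mechanism. Sites, age bands or randomized background conditions can all define subgroups. But every channel must vary across cells, and not in lockstep with the others. A homogeneous direct effect, for example, violates the diversity condition and is not covered.

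**Use theory to assign names.** If the $d_j$ are distinct, there is no ambiguity about the indirect effects. Otherwise finitely many labelings remain, and one must be chosen within each type. In the example, it is enough to know which of the two mechanisms has the larger effect in one subgroup.

**Test the model.** The observable tables allowed by a given shape form a set of dimension at most $(Q-1)N+2n(D-1)$. When $Q>D$ and $2n>DN$, this is less than the dimension $2n(Q-1)$ of the set of all tables. The assumptions can thus be refuted, although a good fit cannot exclude more complex explanations.

**Attend to curvature.** The constant $\kappa$ depends on the model. Remark 2 warns that estimates may be imprecise when mechanisms are nearly additive on the observed scale. We have not studied finite-sample performance.

## 5. Conclusion

A difference between two CATEs says little about mechanisms. The outcome distributions of many subgroups can say much more. For conditionally independent mechanisms with finitely many states, they generically reveal how many mechanisms there are, which ones treatment moves, and how much each contributes. They do so exactly when the outcome has more than $D$ categories, and they need neither a measured mediator nor a covariate that moderates only one mechanism.

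Two questions remain open. One is how far partial exclusion assumptions lower the threshold. The other is what can be identified when the mechanisms have infinitely many states.

---

# Appendix

## A. Motivating Example

**Proof of Remark 1.** We first show that $L$ is invertible. The four utility means $\mu_k\in\{0,-\lambda,\gamma,\gamma-\lambda\}$ are distinct. Let $\phi$ be the normal density. If $Lv=0$, then $\sum_kv_k\phi(t-\mu_k)$ integrates to zero over four disjoint intervals, so it has at least four zeros. After division by $\phi(t)$, it is a sum of four real exponentials with distinct exponents. Such a sum has at most three zeros unless $v=0$.

We may thus work with the $2\times2$ tables $c=L^{-1}p$. Quadratic forms in $c$ form a ten-dimensional space. Substituting $c=(1-a,a)\otimes(1-b,b)$ maps this space onto the nine-dimensional space of polynomials of degree at most two in each of $a$ and $b$. The kernel is spanned by $\det c$. For almost all choices of nine points, no nonzero polynomial of that kind vanishes at all of them. Hence $G$ represents a multiple of $\det c$.

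The symmetric bilinear form of the determinant, evaluated at the tables for $(a,b)$ and $(a',b')$, is $\frac12(a-a')(b-b')$. This proves (a).

A table with total one and determinant zero has the form $(1-a,a)\otimes(1-b,b)$. The remaining equations in (b) read $(a-a_0)(b-b_0)=(a-a_1)(b-b_1)=0$. When $a_0\ne a_1$ and $b_0\neq b_1$, their solutions are $(a_1,b_0)$ and $(a_0,b_1)$. ∎

**Proof of Remark 2.** For small $\eta>0$, put
$$a'=(1-\eta)a+\eta b,\qquad q_1'=q_1/(1-\eta),\qquad q_2'=q_2-\eta q_1'.$$
Then $p=q_0+a'q_1'+bq_2'$, and all probabilities remain valid. Treatment changes $a'$ by $\eta$ times the change in $b$, and $q_1'\neq0$. ∎

## B. Preliminary Results

Algebraic cones are closed and complex. Let $m$ denote the sum of the coordinates of a vector. Primes mark the objects of a rival. We use the following standard facts (Shafarevich 2013; van den Dries 1998).

**(F1)** If a linear map has no nonzero kernel vector on an irreducible cone $W$, it restricts to a finite morphism. Its image is then a closed irreducible cone of the same dimension. If the map is also injective on a dense open subset of $W$, it is birational onto its image.

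**(F2)** In a semialgebraic family, the base points whose fibers have dimension at most $k$ form a semialgebraic set. The total space over this set has dimension at most that of the base plus $k$. Projection does not increase dimension. A semialgebraic subset of $\mathbb R^p$ either has an interior point, or has dimension less than $p$ and lies in the zero set of a nonzero polynomial.

**Lemma 1.** *For any shape, $C$ is irreducible and normal, has dimension $D$, and spans $\mathbb C^N$. For any nonempty open $\Theta_0\subset\Theta$, the set $\{t\,c(\theta):t\in\mathbb C,\ \theta\in\Theta_0\}$ is Zariski dense in $C$.*

*Proof.* The cone $C$ is the image of the polynomial map that takes the factors $a_{ju}$ to their products, so it is irreducible. It is closed because it is defined by $2\times2$ minors. Each block has dimension $1+\sum_j(d_j-1)$, and $C$ contains the coordinate vectors.

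The coordinate ring of $C$ is generated by the monomials $\prod_ja_{ju}(s_j)$. This is the ring of polynomials invariant under the rescalings $a_{ju}\mapsto t_{ju}a_{ju}$ with $\prod_jt_{ju}=1$ for each $u$. A ring of invariants of an integrally closed domain is integrally closed, so $C$ is normal.

Finally, a polynomial that vanishes at $t\,c(\theta)$ for $\theta\in\Theta_0$ does so for all complex $t$ and $\theta$. These points include every element of $C$ whose total and block totals are nonzero, and those elements are dense. ∎

**Lemma 2.** *Let $W\subset\mathbb C^p$ be an irreducible cone of dimension $D\geq2$ on which $m$ does not vanish identically. Let $\ell_t$ be linear forms that depend real-analytically on $t$ in a Euclidean space and have no common nonzero kernel vector. For almost every $(t_1,\dots,t_D)$, the map $(m,\ell_{t_1},\dots,\ell_{t_D})$ is resolving on $W$.*

*Proof.* For each $v\ne0$, analyticity gives $\ell_t(v)\neq0$ for almost every $t$. Consider two varieties:

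- the projectivization of $W$, of dimension $D-1$, with the equations $\ell_t(v)=0$;
- the pairs of distinct points $v,v'$ in $W\cap\{m=1\}$, of dimension $2D-2$, with the equations $\ell_t(v-v')=0$.

Take any subvariety of either one, and choose a point in each of its finitely many irreducible components. For almost every $t$, the equation fails at all of these points. Imposing it therefore lowers the dimension by at least one.

Repeat this $D$ times and apply Fubini's theorem. The first variety becomes empty, which gives condition 1 of Definition 3. The second has dimension at most $D-2$. So the points of $W\cap\{m=1\}$ that share their image with another point of $W$ lie in a set of dimension at most $D-2$. The closure of the cone over this set, together with $W\cap\{m=0\}$, is a proper subcone. Condition 2 holds outside it. ∎

The next lemma rests on the classical description of linear maps that preserve decomposable tensors (Westwick 1967). We prove what we need.

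**Lemma 3.** *Consider two models with $J,J'\ge2$, and suppose all $w_u(z,x)>0$. Suppose an invertible linear map $\psi$ satisfies*
$$\psi(C')=C,\qquad m\psi=m',\qquad L'=L\psi,\qquad \psi\,c'(z,x)=c(z,x)\ \text{ in every cell}.\tag{2}$$
*Then the models agree up to labels.*

*Proof.* **Types.** Write $C=C_1\times\dots\times C_r$, and let $T_u$ be the span of $C_u$. Invertible changes of basis in the factors act transitively on $C_u\setminus\{0\}$, so this set is smooth. The origin is singular, because the tangent space there is $T_u$ and $\dim T_u>\dim C_u$ when $J\ge2$.

The irreducible components of the singular locus of $C$ are therefore the $r$ sets $\{c\in C:c_u=0\}$. Their spans are the spaces $\bigoplus_{v\ne u}T_v$, and each $T_u$ is an intersection of these spans. (For $r=1$, $T_1$ is the whole space.) The same holds for $C'$, and $\psi$ matches the components. Hence $r'=r$, and $\psi(C'_u)=C_{\sigma(u)}$ for some permutation $\sigma$.

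**Mechanisms.** A *fiber of direction $j$* is a subspace $a_1\otimes\dots\otimes\mathbb C^{d_j}\otimes\dots\otimes a_J$, with the other factors fixed and nonzero. Say that two nonzero decomposable tensors *differ* in a factor if their vectors in that factor are not proportional.

If two such tensors differ in both $i$ and $j$, their sum has rank two as a matrix with rows indexed by factor $i$. It is therefore not decomposable. So two nonzero elements of a subspace contained in $C_u$ differ in at most one factor. That factor is the same throughout the subspace: if $p,q$ differ in $i$ and $p,q'$ differ in $j\ne i$, then $q,q'$ differ in both.

The maximal subspaces of $C_u$ through a nonzero point are thus the $J$ fibers through that point. Consequently $J'=J$. Moreover, $\psi$ takes the fiber of direction $i$ through $p\in C'_u\setminus\{0\}$ onto the fiber of some direction $\rho(i)$ through $\psi p$, where $\rho$ is a permutation. Fibers vary continuously and $C'_u\setminus\{0\}$ is connected, so $\rho$ does not depend on $p$. It may depend on $u$. Comparing dimensions gives $d'_i=d_{\rho(i)}$.

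Changing factor $i$ of $p$ changes only factor $\rho(i)$ of $\psi p$, up to scale. By changing the other factors one at a time, we see that factor $\rho(i)$ of $\psi p$ depends, up to scale, only on factor $i$ of $p$. This dependence is one-to-one, because $\psi$ is injective on fibers.

**Effects.** Since $\psi$ preserves blocks and totals, (2) gives $w'_u(z,x)=w_{\sigma(u)}(z,x)>0$. It also shows that the line through $\pi'_{iu}(z,x)$ corresponds to the line through $\pi_{\rho(i),\sigma(u)}(z,x)$, for each $z$. The correspondence is one-to-one, which gives item 2 of Definition 2.

Now take any $\mathbf z$. The image under $\psi$ of block $u$ of $c'_{\mathbf z}(x)$ is decomposable. Its factor $\rho(i)$ is proportional to $\pi_{\rho(i),\sigma(u)}(z_i,x)$, and its total is $w_{\sigma(u)}(z_0,x)$. It therefore equals the corresponding block of the relabeled model. Applying $L$ and using $L\psi=L'$ gives item 1. ∎

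## C. Proofs of Propositions

### C.1 Proof of Proposition 2

**Step 1: Reduce to $D+1$ measurements.** By (F1), $L(C)$ is an irreducible cone of dimension $D$. Apply Lemma 2 to this cone and the family of all real linear forms. We obtain a real $(D+1)\times Q$ matrix $R$, with first row all ones, that is resolving on $L(C)$. Then $A=RL$ is resolving on $C$, and its first row is $m$.

Put $V=A(C)$. Let $H\subset C$ be a proper subcone as in condition 2 for $A$. Choose a homogeneous polynomial $h$ that vanishes on $H$ but not on $C$, and set
$$g_2(\theta)=h(c(\theta))\prod_uw_u.$$
By Lemma 1, $g_2$ is not the zero polynomial.

**Step 2: The anchors determine $V$.** The dimension count in this step is in the spirit of Sontag (2002). Fix one of the finitely many shapes with $N'\le N$ and $D'\le D$. For any real $(D+1)\times N'$ matrix $A'$ with first row $m'$, let
$$B(A')=\{\theta\in\Theta: A\,c(\theta)=A'c'(\theta')\text{ for some }\theta'\in\Theta'\}.$$
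These sets form a semialgebraic family with at most $DN$ parameters. Consider the tuples $(A',\theta_1,\dots,\theta_K)$ such that $\dim B(A')\le D-2$ and every $\theta_k\in B(A')$. By (F2), they form a set of dimension at most
$$DN+K(D-2)<K(D-1).$$
Its projection to $\Theta^K$ therefore lies in the zero set of a nonzero polynomial.

Let $g_1$ be the product of these polynomials over all such shapes, multiplied by $\det[c(\theta_1),\dots,c(\theta_N)]$. This determinant is a nonzero polynomial, because $c(\Theta)$ spans $\mathbb R^N$.

Now take a model satisfying the hypotheses and any rival. Put $A'=RL'$. All anchors lie in $B(A')$ and $g_1\ne0$, so $B(A')$ has an interior point. By Lemma 1, the Zariski closure $V'$ of $A'(C')$ contains $V$. But $V'$ is irreducible of dimension at most $D'\le D=\dim V$. Hence $V'=V$.

**Step 3: Lift the rival to a linear map.** By (F1), the coordinate ring $\mathbb C[C]$ is integral over $\mathbb C[V]$ and has the same field of fractions. By Step 2, $A':C'\to V$ is dominant, so it embeds this field in $\mathbb C(C')$.

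Under this embedding, each element of $\mathbb C[C]$ is integral over $\mathbb C[C']$. Since $C'$ is normal, each such element belongs to $\mathbb C[C']$. The resulting injection $\mathbb C[C]\to\mathbb C[C']$ defines a dominant morphism
$$\psi:C'\to C\qquad\text{with}\qquad A\psi=A'.$$

Suppose $\psi(v)\notin H$ and $t\ne0$. The points $\psi(tv)$ and $t\psi(v)$ of $C$ have the same image under $A$, and the second lies outside $H$. So they are equal. Such $v$ are dense, so $\psi(tv)=t\psi(v)$ on all of $C'$.

Each coordinate of $\psi$ is the restriction of a polynomial. Comparing powers of $t$ shows that it equals the linear part of that polynomial on $C'$. Thus $\psi$ extends to a linear map $\mathbb C^{N'}\to\mathbb C^N$.

The image $\psi(C')$ is dense in $C$, and $C$ spans $\mathbb C^N$, so this linear map is onto. Since $N'\le N$, it is invertible. Then $\psi(C')$ is closed, so $\psi(C')=C$. In particular $N'=N>D=D'$, which forces $J'\ge2$. The first row of $A\psi=A'$ gives $m\psi=m'$.

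**Step 4: Match the cells.** In every cell,
$$A\psi\,c'(z,x)=A'c'(z,x)=A\,c(z,x).$$
Since $g_2\ne0$, we have $c(z,x)\notin H$. Hence $\psi\,c'(z,x)=c(z,x)$.

It follows that $L\psi$ and $L'$ agree on the rival's anchor vectors. These vectors span, because their images under $\psi$ do. Thus $L'=L\psi$. The map $\psi$ is also real, since it takes a real basis to a real basis.

We have established (2), and $g_2\ne0$ ensures that all type probabilities are positive. Lemma 3 completes the proof. ∎

### C.2 Proofs of Proposition 3 and Corollary 1

**Proposition 3.** Part (a) is immediate. For the other parts, note that $L$ is resolving whenever some linear combinations of its rows form a resolving map.

For (b), the first $D$ rows of $L$ are free parameters, since $D\le Q-1$, and $m$ is the sum of all rows. Apply Lemma 2 to $C$ and the family of all real linear forms.

For (c), let $F$ be the distribution function of $\varepsilon$, and put
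$$\ell_t(v)=\sum_{u,s}v_{u,s}F(t-\mu(u,s)).$$
These forms are analytic in $t$. Suppose $\ell_t(v)=0$ for every $t$. Then the convolution of $\sum v_{u,s}\delta_{\mu(u,s)}$ with the law of $\varepsilon$ vanishes. The characteristic function of $\varepsilon$ is nonzero near the origin, so $\sum v_{u,s}e^{i\xi\mu(u,s)}=0$ for all small $\xi$. The numbers $\mu(u,s)$ are distinct, so $v=0$.

Lemma 2 therefore applies. At a cutpoint $t$, the form $\ell_t$ is a partial sum of the rows of $L$, and there are at least $D$ cutpoints. ∎

**Corollary 1.** Use the control cells of $K$ different subgroups as anchors. Under the stated restrictions, these still range freely over $\Theta^K$, and each single cell still ranges freely over $\Theta$. Hence $g_1$ and $g_2$ are nonzero almost everywhere. Apply Proposition 2. ∎

### C.3 Proof of Proposition 1

**Part (a).** The set of models that agree up to labels with all of their rivals is semialgebraic, and so is measurable. It has full measure by Proposition 2, Proposition 3(b) and Fubini's theorem.

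**Part (b).** At an interior point of $\Theta$, the parameters can be recovered smoothly from the marginals of $c(\theta)$. So the derivative of $c$ has rank $D-1\geq Q-1$. The first $Q-1$ rows of $L$ are free, so for some $L$ the derivative of $\theta\mapsto Lc(\theta)$ has rank $Q-1$. This condition is the nonvanishing of a minor. It therefore holds in every cell of almost every model.

Almost every model also has strictly positive parameters, and satisfies
$$\pi_{j1}(1,x)\ne\pi_{j1}(0,x),\qquad w_1(1,x)\pi_{j1}(1,x)\neq w_1(0,x)\pi_{j1}(0,x)$$
for all $j$ and $x$. Fix such a model, a mechanism $j\geq1$ and a subgroup $x$. Put
$$v=c_{\mathbf z^j}(x)-c_{\mathbf z^{j+1}}(x).$$
Then $v\neq0$ and $m(v)=0$.

We claim that $v$ is not in the span of $c(0,x)$ and $c(1,x)$. If it were, $m(v)=0$ would make it a nonzero multiple of $c(1,x)-c(0,x)$. Choose $i\ne j$, and take the marginal of the first block on factor $i$. This marginal is zero for $v$, because factor $j$ of that block sums to zero. It is nonzero for $c(1,x)-c(0,x)$, by the second inequality above. This proves the claim.

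We can thus choose $f\in\mathbb R^N$ with $f^\top c(0,x)=f^\top c(1,x)=0$ and $f^\top v=1$. Let $e_y$ denote the coordinate vectors of $\mathbb R^Q$, and put
$$L_\eta=L+\eta\,(e_Q-e_1)f^\top.$$
For small $|\eta|$, this is a valid response matrix.

Keep the parameters of subgroup $x$ unchanged. Its two observed distributions then stay the same, while $AIE_j(x)$ changes by $\eta(Q-1)$. In each of the finitely many other cells, the rank condition and the implicit function theorem give nearby interior parameters that restore the original distribution. This yields a rival for every sufficiently small $\eta$ of either sign. ∎

### C.4 Proof of Proposition 4

The space $\Omega$ of models of the given shape is compact, and $O$ and $\tau$ are polynomial maps. Let $\Omega_0$ consist of the interior models that are related to each of their same-shape rivals by a real map $\psi$ satisfying (2).

The set $\Omega_0$ is semialgebraic. By Section C.1 and Proposition 3(b), it has full measure. So almost every $\omega$ has a neighborhood inside $\Omega_0$ on which the derivative of $O$ has constant rank. Fix such an $\omega$.

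**Local bound.** By Lemma 3, $\tau$ takes finitely many values on each fiber of $O$ in this neighborhood. By continuity, it is constant on the connected pieces of these fibers. The constant rank theorem then expresses $\tau$, near $\omega$, as a smooth function of $O$. This gives the inequality for all $\omega'$ near $\omega$.

**Global bound.** Suppose no finite $\kappa$ works. Then there are models $\omega_k$ with
$$\Delta(\omega,\omega_k)>k\,\|O(\omega_k)-O(\omega)\|.$$
Since $\Delta$ is bounded, $O(\omega_k)\to O(\omega)$. Passing to a subsequence, $\omega_k$ converges to a rival $\omega'$ of $\omega$. Let $\psi$ relate $\omega'$ to $\omega$ as in (2).

Transform $\omega_k$ by taking the response matrix $L_k\psi^{-1}$ and the cell vectors $\psi\,c_k(z,x)$. The columns of this matrix sum to one. The vectors lie in $C$ and have total one. Both converge to the strictly positive values of $\omega$. For large $k$, they therefore define a valid model $\tilde\omega_k$, and $\tilde\omega_k\to\omega$.

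By construction, $O(\tilde\omega_k)=O(\omega_k)$. By Lemma 3, $\Delta(\omega,\tilde\omega_k)=\Delta(\omega,\omega_k)$. This contradicts the local bound. ∎
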